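# The cohomology of a tautological bundle on the Hilbert scheme of a surface, via a logarithmic form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Danila's theorem on the cohomology of a tautological bundle twisted by a determinant bundle on the Hilbert scheme $X^{[m]}$ of a smooth complex projective surface. A pole estimate for one logarithmic form shows that the ideal of the universal subscheme is a multiplier ideal. The theorem then follows from the standard vanishing theorems and the Künneth formula. The proof uses no incidence variety, no induction on $m$ and no McKay correspondence.

## 1. Introduction

Let $X$ be a smooth connected projective surface over $\mathbb C$, let $L$ and $A$ be line bundles on $X$, and let $m\ge1$. We write $X^{[m]}$ for the Hilbert scheme of subschemes of length $m$, and consider the Hilbert–Chow morphism and the quotient by the symmetric group:
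$$X^{[m]}\xrightarrow{\ HC\ }S^mX\xleftarrow{\ \pi\ }X^m .$$
Put $\mathcal D_m=(\pi_*A^{\boxtimes m})^{\mathfrak S_m}$. The determinant bundle attached to $A$ is $\mathfrak d^A_m=HC^*\mathcal D_m$. Let $\Xi\subset X^{[m]}\times X$ be the universal subscheme, with projections $p_1$ and $p_2$. The tautological bundle attached to $L$ is $L^{[m]}=p_{1*}(\mathcal O_\Xi\otimes p_2^*L)$.

We give a new proof of the following result.

**Theorem 1.1** (Danila [D]). *Suppose that $\omega_X^{-1}\otimes A^{\otimes k}$ and $\omega_X^{-1}\otimes L\otimes A^{\otimes k}$ are ample for $1\le k\le m$. Then*

*i) $H^q(X^{[m]},L^{[m]}\otimes\mathfrak d^A_m)=0$ for $q>0$;*

*ii) $H^0(X^{[m]},L^{[m]}\otimes\mathfrak d^A_m)\simeq S^{m-1}H^0(X,A)\otimes H^0(X,L\otimes A)$.*

Only the case $k=1$ of the hypothesis will be used. Indeed, the argument gives the following more general formula, which is also known.

**Theorem 1.2.** *For all $L$ and $A$ there is an isomorphism of graded vector spaces*
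$$H^*(X^{[m]},L^{[m]}\otimes\mathfrak d^A_m)\simeq S^{m-1}H^*(X,A)\otimes H^*(X,L\otimes A),$$
*where the symmetric power is taken in the graded sense.*

Earlier work follows two routes. The first goes through the incidence variety $X^{[m,m+1]}$. It is taken by Danila, by Ellingsrud, Göttsche and Lehn [EGL], and by Song [So] in his proof that $\Xi$ has rational singularities. One has to identify that variety with the projectivization of a sheaf, prove that it is irreducible or smooth, and compute direct images along its projections. The second route, due to Scala [Sc1] and simplified by Krug [Kr], rests on the theorems of Haiman and of Bridgeland, King and Reid.

We work directly with the morphism
$$\nu=HC\times\mathrm{id}:\ Y=X^{[m]}\times X\longrightarrow M=S^mX\times X .$$
The only theorem about Hilbert schemes that we quote is the classical one that $HC$ is a crepant resolution. Combined with the Kawamata–Viehweg theorem, it gives $R^q\nu_*\mathcal O_Y=0$ for $q>0$. Our observation is that the same vanishing theorem also gives $R^q\nu_*I_\Xi=0$. The reason is that, as a set, $\Xi$ is cut out by functions coming from $M$, and the volume form divided by two of these functions is logarithmic. No information about the singularities of $\Xi$ is needed.

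Several ideas are borrowed. The last remark of the preprint [D] uses crepancy and Kawamata–Viehweg vanishing for the line bundle $\mathfrak d^A_m$ alone. Obtaining vanishing for an ideal by realizing it as a multiplier ideal is the method of Nadel's theorem and of the Kollár–Shokurov connectedness theorem ([La, §9.4], [KM, §5.4]). The functions we use are the classical Chow equations of a cycle. Log canonical thresholds on $X^m$ and on $X^{[m]}$ were compared by Song in the case of the big diagonal; see [Sc2]. To my knowledge, the description of $I_\Xi$ in Proposition 3.1, and the resulting proof, are new.

## 2. Preliminaries

*Notation.* Varieties are integral and defined over $\mathbb C$. The order of a rational function or of a rational top-degree form along a prime divisor $E$ is written $\operatorname{ord}_E$. The same symbol denotes the coefficient of $E$ in a divisor.

### 2.1. Quoted results

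Besides resolution of singularities and Kodaira vanishing, we use the following two theorems.

**(A) The Hilbert–Chow morphism is a crepant resolution** ([F], [Be, §6]; see [BK, §7.4]). *The scheme $X^{[m]}$ is a smooth projective variety of dimension $2m$, and $HC$ is birational. Let $\sigma$ be a nowhere vanishing $2$-form on an open set $U\subset X$. Then the $\mathfrak S_m$-invariant form $\sigma^{\boxtimes m}$, viewed as a rational $2m$-form on $X^{[m]}$, has no zeros or poles on $HC^{-1}(S^mU)$.*

The last assertion reflects Serre duality on $X$: the form $\sigma$ makes each tangent space $\operatorname{Ext}^1(\mathcal O_Z,\mathcal O_Z)$ self-dual (compare [Mu]).

**(B) Relative Kawamata–Viehweg vanishing** (a special case of [KMM, Theorem 1-2-3]). *Let $f:W\to V$ be a projective birational morphism of varieties, with $W$ smooth, and let $N$ be a globally generated line bundle on $W$. Then $R^qf_*(\omega_W\otimes N)=0$ for $q>0$.*

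By (A), *the scheme $\Xi$ is integral, of codimension $2$ in $Y$*. Indeed, its part over the locus of reduced subschemes is étale over that locus, hence smooth of dimension $2m$. This part is irreducible, being the image of an open subset of $X^m$. Since $\Xi$ is flat over the variety $X^{[m]}$, it is the scheme-theoretic closure of this part.

### 2.2. Symmetric products

Every finite subset of $X$ lies in an affine open set $U$ on which $A$ has a generator $a$. Hence the sets $S^mU\times U$ cover $M$, and $\mathcal D_m$ is a line bundle with local generators $a^{\boxtimes m}$. Put
$$T=S^{m-1}X\times X,\qquad j:T\to M,\quad j(z,x)=(z+x,\,x).$$
As sets, $j(T)=\nu(\Xi)$.

**Lemma 2.1.** *The morphism $j$ is a closed immersion, and $j^*(\mathcal D_m\boxtimes L)\simeq\mathcal D_{m-1}\boxtimes(L\otimes A)$.*

**Proof.** The preimage of $S^mU\times U$ is $S^{m-1}U\times U$. The ring $\mathcal O(S^{m-1}U)$ is spanned by the tensors $f^{\otimes(m-1)}$ with $f\in\mathcal O(U)$. By Newton's identities, it is therefore generated as an algebra by the sums $\sum_{i<m}f(x_i)$. Such a sum is the pull-back under $j$ of $\sum_{i\le m}f(x_i)-f(x)$. The functions $f(x)$ are pull-backs too, so $j$ is a closed immersion.

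The second assertion holds because $j^*(a^{\boxtimes m})$ and $a^{\boxtimes(m-1)}\boxtimes a$ have the same transition functions. $\square$

### 2.3. Logarithmic forms

We recall a standard fact.

**Lemma 2.2.** *Let $\eta\ne0$ be a rational form of top degree on a smooth variety $W$. Suppose that*
$$\eta=\beta\wedge\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_r}{f_r},$$
*where $\beta$ is a regular form on $W$ and the $f_i$ lie in a finite extension of $\mathbb C(W)$. Then $\operatorname{ord}_E\eta\ge-1$ for every prime divisor $E\subset W$.*

**Proof.** In the normalization of $W$ in this extension, choose a prime divisor $E'$ over $E$. Let $e$ be its ramification index and $w$ a uniformizer at its generic point. At that point, each $df_i/f_i$ is the sum of a regular form and an integer multiple of $dw/w$. Since $dw\wedge dw=0$, we get $\operatorname{ord}_{E'}\eta\ge-1$. The Hurwitz formula
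$$\operatorname{ord}_{E'}\eta+1=e\,(\operatorname{ord}_E\eta+1)$$
gives the result. $\square$

## 3. The ideal of the universal subscheme

In this section we describe $I_\Xi$ over a neighbourhood of an arbitrary point $(z_0,x_0)\in M$.

Choose an affine open set $U$ containing the finite set $\Sigma=\operatorname{supp}(z_0)\cup\{x_0\}$, and an étale map $(u,v):U\to\mathbb A^2$ that is injective on $\Sigma$. To do so, prescribe the values and differentials of $u$ and $v$ on $\Sigma$, then shrink $U$. On $U^m\times U$ put
$$s_i=u(x_i)-u(x),\qquad t_i=v(x_i)-v(x).$$
Since $(u,v)$ is étale, the pairs of *distinct* points with the same image form a closed subset of $U\times U$. Remove from $S^mU\times U$ the points $(\sum x_i,x)$ for which some $(x_i,x)$ is such a pair. This leaves an open neighbourhood $M_0$ of $(z_0,x_0)$ over which
$$s_i=t_i=0\iff x_i=x.$$
Put $Y_0=\nu^{-1}(M_0)$ and $\Xi_0=\Xi\cap Y_0$.

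With $\lambda$ an indeterminate, write
$$\prod_{i=1}^m(s_i+\lambda t_i)=c_0+c_1\lambda+\dots+c_m\lambda^m .$$
The coefficients are symmetric in the $x_i$, so they are regular functions on $M_0$. Let $\mathfrak a\subset\mathcal O_{Y_0}$ be the ideal they generate. A product in $\mathbb C[\lambda]$ is zero exactly when one of its factors is zero. Hence the zero set of $\mathfrak a$ is $\Xi_0$.

Resolving the blow-up of $\mathfrak a\cdot I_{\Xi_0}$, we obtain a projective birational morphism $g:W\to Y_0$, with $W$ smooth, such that $\mathfrak a\mathcal O_W$ and $I_{\Xi_0}\mathcal O_W$ are invertible. Write
$$\mathfrak a\mathcal O_W=\mathcal O_W(-F).$$
The divisor $F$ is effective with support $g^{-1}(\Xi_0)$. The line bundle $\mathcal O_W(-F)$ is globally generated by $c_0,\dots,c_m$.

By (A), the form
$$\Omega=du(x)\wedge dv(x)\wedge\bigwedge_{i=1}^m\big(du(x_i)\wedge dv(x_i)\big)
=du(x)\wedge dv(x)\wedge\bigwedge_{i=1}^m(ds_i\wedge dt_i)$$
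generates $\omega_{Y_0}$. So $K=\operatorname{div}(g^*\Omega)$ is the Jacobian divisor of $g$, which is effective and $g$-exceptional. Consequently
$$\mathcal O_W(K)\simeq\omega_W,\qquad g_*\mathcal O_W(K)=\mathcal O_{Y_0}.\tag{1}$$

**Proposition 3.1.** *We have $g_*\mathcal O_W(K-2F)=I_{\Xi_0}$.*

**Proof.** By (1), the left-hand side is an ideal $J\subset\mathcal O_{Y_0}$.

We first show that $I_{\Xi_0}\subset J$. Since $c_0=\prod s_i$ and $c_m=\prod t_i$, we have
$$\frac{\Omega}{c_0c_m}=du(x)\wedge dv(x)\wedge\bigwedge_{i=1}^m\Big(\frac{ds_i}{s_i}\wedge\frac{dt_i}{t_i}\Big).$$
The functions $s_i,t_i$ lie in the finite extension $\mathbb C(X^m\times X)$ of $\mathbb C(W)=\mathbb C(M)$. By Lemma 2.2, this form has at most simple poles on $W$. As $c_0$ and $c_m$ belong to $\mathfrak a$, every prime divisor $E\subset W$ satisfies
$$\operatorname{ord}_EK\ \ge\ \operatorname{ord}_E(c_0c_m)-1\ \ge\ 2\operatorname{ord}_EF-1 .$$
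Since also $K\ge0$, it follows that $K-2F\ge-F_{\rm red}$. A local section of $I_{\Xi_0}$ pulls back to a function vanishing on $F_{\rm red}$, so it lies in $J$.

For the reverse inclusion, note that $g$ factors through the blow-up of $\Xi_0$. Away from the singular locus of $\Xi_0$, this is the blow-up of a smooth centre of codimension $2$, so $\Omega$ vanishes to order exactly $1$ along its exceptional divisor. Let $E\subset W$ be the strict transform of that divisor. Then
$$g(E)=\Xi_0,\qquad \operatorname{ord}_EK=1,\qquad \operatorname{ord}_EF\ge1 .$$
Thus $\operatorname{ord}_E(K-2F)<0$. Every local section of $J$ therefore vanishes along $E$, and hence on $\Xi_0$. As $\Xi_0$ is reduced, $J\subset I_{\Xi_0}$. $\square$

## 4. Direct images of the structure sheaf of the universal subscheme

We now deduce a version of what Scala [Sc1] calls the Brion–Danila formula.

**Proposition 4.1.** *We have $\nu_*\mathcal O_\Xi\simeq j_*\mathcal O_T$, and $R^q\nu_*\mathcal O_\Xi=0$ for $q>0$.*

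**Proof.** Keep the notation of Section 3. By (B), the sheaves $\mathcal O_W(K)$ and $\mathcal O_W(K-2F)$ have no higher direct images under $g:W\to Y_0$, nor under $\nu g:W\to M_0$. By (1) and Proposition 3.1, their direct images under $g$ are $\mathcal O_{Y_0}$ and $I_{\Xi_0}$. The Leray spectral sequence gives
$$R^q\nu_*\mathcal O_Y=R^q\nu_*I_\Xi=0\qquad(q>0)$$
on $M_0$. Since $(z_0,x_0)$ was arbitrary, this holds on all of $M$.

Apply $\nu_*$ to $0\to I_\Xi\to\mathcal O_Y\to\mathcal O_\Xi\to0$. We obtain $R^q\nu_*\mathcal O_\Xi=0$ for $q>0$, and
$$\nu_*\mathcal O_\Xi=\nu_*\mathcal O_Y/\nu_*I_\Xi .$$
Here $\nu_*\mathcal O_Y=\mathcal O_M$, because $\nu$ is projective and birational and $M$ is normal. Since $\Xi$ is reduced, $\nu_*I_\Xi$ is the ideal of functions vanishing on the set $\nu(\Xi)=j(T)$. Since $T$ is reduced and $j$ is a closed immersion (Lemma 2.1), the quotient is $j_*\mathcal O_T$. $\square$

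## 5. Proof of Theorems 1.1 and 1.2

**Proof of Theorem 1.2.** There are three steps.

1) The morphism $p_1:\Xi\to X^{[m]}$ is finite, so the projection formula gives
$$H^*(X^{[m]},L^{[m]}\otimes\mathfrak d^A_m)\simeq H^*\big(Y,\ \mathcal O_\Xi\otimes\nu^*(\mathcal D_m\boxtimes L)\big).$$

2) By Proposition 4.1, the projection formula and Lemma 2.1, the right-hand side is
$$H^*\big(T,\ j^*(\mathcal D_m\boxtimes L)\big)\simeq H^*\big(S^{m-1}X\times X,\ \mathcal D_{m-1}\boxtimes(L\otimes A)\big).$$
By the Künneth formula, this equals $H^*(S^{m-1}X,\mathcal D_{m-1})\otimes H^*(X,L\otimes A)$.

3) The quotient map $X^{m-1}\to S^{m-1}X$ is finite, and taking $\mathfrak S_{m-1}$-invariants is exact in characteristic zero. Applying the Künneth formula again, we get
$$H^*(S^{m-1}X,\mathcal D_{m-1})\simeq H^*\big(X^{m-1},A^{\boxtimes(m-1)}\big)^{\mathfrak S_{m-1}}\simeq S^{m-1}H^*(X,A).\qquad\square$$

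**Proof of Theorem 1.1.** The bundles $\omega_X^{-1}\otimes A$ and $\omega_X^{-1}\otimes L\otimes A$ are ample. By Kodaira vanishing, $H^*(X,A)$ and $H^*(X,L\otimes A)$ are concentrated in degree $0$. Assertions i) and ii) now follow from Theorem 1.2. $\square$

**Remark 5.1.** In the notation of [La], Proposition 3.1 says that $I_{\Xi_0}$ is the multiplier ideal $\mathcal J(\mathfrak a^2)$. The ideal $\mathfrak a$ itself is in general smaller than $I_{\Xi_0}$. If $Z$ is supported at a single point, the restriction of $\mathfrak a$ to $\{Z\}\times X$ is the $m$-th power of the maximal ideal of that point, whatever the scheme structure of $Z$. Passing to the multiplier ideal on $Y_0$ recovers that scheme structure, which is why the proof never has to examine non-reduced subschemes.
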